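\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal Short Term Memory Capacity of Linear Networks\\
via the Restricted Isometry Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A recurrent network with $M$ nodes can hold an input sequence of length $N\gg M$ if the sequence is sparse. For inputs that are $K$-sparse in a basis of coherence $\mu$, Charles, Yap and Rozell showed that $O(\delta^{-2}K\mu^2\log^4N\log\eta^{-1})$ nodes give the restricted isometry property with conditioning $\delta$ and failure probability $\eta$. We determine the optimal number of nodes. With $\Lambda=\min\{K\mu^2,N\}$, it is
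\[
\min\Big\{N,\ \frac{\Lambda}{\delta^2}\Big[\log(2K)\log\frac{2N}{\Lambda}+\log\frac{2N}{\eta}\Big]\Big\}
\]
up to universal constants, for all $2\le K\le N$, $\mu\ge C$ and $\delta,\eta\le c$. The lower bound holds for every distribution of linear networks, including non-normal ones. The upper bound holds for the original construction and for a Haar random orthogonal network with any unit feed-forward vector. In the upper bound, $K\mu^2$ may also be replaced by a cumulative coherence that can be $K$ times smaller. Over a wide range of parameters, even networks designed for the sparsity basis do no better in the worst case.
\end{abstract}

\section{Introduction}

The activity of a recurrent network carries traces of earlier stimuli, and these traces are a candidate mechanism for short term memory (STM). For unstructured inputs, a linear network retains about one sample per node \citep{Jaeger,White}. \citet{GS} argued that a random orthogonal network retains many more when the input is sparse. \citet{CYR} made this rigorous for a network with independent random eigenvalues and a feed-forward vector matched to its eigenvectors. Their main theorem gives the restricted isometry property (RIP) with probability $1-\eta$ when
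\begin{equation}\label{eq:old}
M\ge C\delta^{-2}K\mu^2(\Psi)\log^4(N)\log(\eta^{-1}).
\end{equation}
Here $K$ is the sparsity, $\delta$ is the RIP conditioning, and $\mu(\Psi)$ is the coherence of the sparsity basis with the sinusoids.

This leaves two questions. The first is how much of \eqref{eq:old} is necessary. A Gaussian sensing matrix needs only $O(\delta^{-2}K\log(2N/K))$ rows in any basis. One might hope to reach that rate with better placed eigenvalues, or with the non-normal connectivity that improves other measures of memory \citep{GHS}. The second is whether a guarantee holds for a uniformly random orthogonal matrix, whose eigenvalues are strongly dependent.

This paper answers both questions. We strengthen \eqref{eq:old}, extend it to Haar random orthogonal networks, and prove a lower bound for all linear networks that matches it in each of $N,K,\mu,\delta,\eta$. Thus the Gaussian rate is unattainable, and whenever substantial compression is possible, random orthogonal networks are optimal up to a constant factor.

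\section{Background}

\subsection{Short Term Memory in Recurrent Networks}

Early analyses of linear networks measure how well single past inputs can be estimated from the present state \citep{Jaeger,White,GHS}. \citet{GS} treat sparse inputs through an annealed approximation of the dynamics. The RIP approach of \citet{CYR} treats the exact dynamics and all sparse inputs at once, and \citet{CYinR} extend it to several input streams. These RIP results are sufficient conditions for particular networks. We know of no earlier lower bound for general linear networks that exhibits the dependence on coherence.

\subsection{Compressed Sensing}

Let $\Psi$ be a real orthonormal basis with columns $\psi_1,\dots,\psi_N$. A matrix $A$ satisfies RIP-$(K,\delta)$ in $\Psi$ if
\[
(1-\delta)\|a\|_2^2\le\|A\Psi a\|_2^2\le(1+\delta)\|a\|_2^2
\quad\text{for all $K$-sparse $a$.}
\]
RIP-$(2K,\delta)$ with $\delta<\sqrt2-1$ implies stable recovery of $K$-sparse signals by $\ell_1$ minimization \citep{Candes}.

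The bound \eqref{eq:old} comes from the theory of randomly sampled bounded orthonormal systems \citep{RV}. The logarithms in that theory were later reduced by \citet{Bourgain} and \citet{HR}. For a general system bounded by $\mu$, \citet{BDJR} need $O(\delta^{-2}K\mu^2\log^2(K\mu^2/\delta)\log N)$ samples. For unitary matrices with entries of equal modulus, \citet{BIK} recently obtained $O(\delta^{-5}K\log(2K/\delta)\log(2N/K))$, and remarked that the dependence on $\delta$ can be improved. At fixed $\delta$ this matches the lower bound of \citet{BLLMR} for randomly sampled Walsh matrices.

These last two papers are the closest in method to ours. From \citet{BIK} we take the idea of describing level sets by the mistakes of a predictor, with one potential paying for all amplitude levels. From \citet{BLLMR} we take the use of subspaces of $\F_2^n$ as obstructions. Incoherence parameters more general than a bound on entries appear in \citet{JL} and \citet{KW}.

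\section{STM Capacity using the RIP}

Throughout, $C$ and $c$ are positive universal constants that may change from line to line.

\subsection{Network Dynamics as Polynomial Evaluation}

A linear network is a pair $W\in\R^{M\times M}$, $z\in\R^M$, with dynamics $x[n]=Wx[n-1]+zs[n]$ and $x[0]=0$. List $N$ inputs as $s=(s_0,\dots,s_{N-1})$, the most recent first. Then
\[
x[N]=As,\qquad A=[\,z\mid Wz\mid\cdots\mid W^{N-1}z\,].
\]
We identify $s$ with the polynomial $s(x)=\sum_js_jx^j$ and write $\hat s(t)=s(e^{it})$. Thus $As=s(W)z$. If $W$ is orthogonal, it rotates mutually orthogonal planes through angles $t_m\in[0,\pi]$, and for real $s$,
\begin{equation}\label{eq:spectral}
\|As\|_2^2=\sum_m\|z_m\|_2^2\,|\hat s(t_m)|^2 ,
\end{equation}
where $z_m$ is the component of $z$ in the $m$th plane. An eigenvalue $\pm1$ counts as a line with angle $0$ or $\pi$. Our upper bounds start from \eqref{eq:spectral}. Our lower bounds use only that $A$ annihilates multiples of the characteristic polynomial of $W$.

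The coherence and the \emph{cumulative coherence} of $\Psi$ are
\[
\mu(\Psi)=\max_{j,t}|\hat\psi_j(t)|,\qquad
\Lambda_K(\Psi)=\max_t\kappa(t),\quad\text{where}\quad
\kappa(t)=\max_{|S|=K}\sum_{j\in S}|\hat\psi_j(t)|^2 .
\]
Since $\sum_j|\hat\psi_j(t)|^2=N$ for every $t$, we have $K\le\kappa(t)\le\min\{K\mu^2(\Psi),N\}$.

\subsection{STM Capacity of Random Orthogonal Networks}

We consider two constructions.
\begin{itemize}
\item[(I)] $M$ is even and $W$ rotates $M/2$ fixed orthogonal planes through independent uniform angles. Either $\|z_m\|_2^2=2/M$ for all $m$, or $z\sim\mathcal N(0,I/M)$ independently of $W$. These are the two networks of \citet{CYR}.
\item[(II)] $W$ is Haar distributed on $O(M)$ and $z$ is any fixed unit vector.
\end{itemize}
Define
\[
\mathcal M(\Lambda)=\frac{\Lambda}{\delta^2}\Big[\log(2K)\log\frac{2N}{\Lambda}+\log\frac{2N}{\eta}\Big].
\]

\begin{thm}\label{thm:upper}
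Let $1\le K\le N$, $\delta,\eta\in(0,1)$ and $\Lambda_K(\Psi)\le\Lambda\le N$. If $M\ge C\mathcal M(\Lambda)$, then in both constructions $A$ satisfies RIP-$(K,\delta)$ in $\Psi$ with probability at least $1-\eta$.
\end{thm}

The proof is in Appendices~\ref{app:moment} and~\ref{app:upper}. One may always take $\Lambda=\min\{K\mu^2(\Psi),N\}$. This removes at least two logarithms from \eqref{eq:old} and makes the cost of $\eta$ additive. It also removes the extra logarithm that \citet{CYR} pay for a Gaussian $z$.

In two respects the theorem is stronger than a bound of the form $K\mu^2\log K\log(N/K)$. First, $\Lambda_K$ can be smaller than $K\mu^2$ by a factor of order $K$. For the basis that is a cosine transform on $n\ge K$ coordinates and canonical on the rest, $K\mu^2\ge Kn$ while $\Lambda_K\le2n$. Second, the completeness of $\Psi$ turns $N/K$ into $N/\Lambda$. If $K=\sqrt N$ and $\mu^2=\sqrt N/\log^2N$, with $\delta,\eta$ fixed, then $K\mu^2\log K\log(N/K)$ is of order $N$, while $\mathcal M$ is of order $N\log\log N/\log N$.

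\subsection{STM Capacity of Arbitrary Linear Networks}

The networks above do not depend on $\Psi$. Let $M_*(N,K,\mu,\delta,\eta)$ be the least $M$ for which some distribution on pairs $(W,z)$ has the same kind of guarantee: for every basis with $\mu(\Psi)\le\mu$, RIP-$(K,\delta)$ holds in $\Psi$ with probability at least $1-\eta$. No assumption is made on $W$ or $z$.

\begin{thm}\label{thm:sharp}
Let $2\le K\le N$, $\mu\ge C$ and $0<\delta,\eta\le c$. With $\Lambda=\min\{K\mu^2,N\}$,
\[
c\min\{N,\mathcal M(\Lambda)\}\le M_*(N,K,\mu,\delta,\eta)\le C\min\{N,\mathcal M(\Lambda)\}.
\]
\end{thm}

The upper bound follows from Theorem~\ref{thm:upper} and the delay line on $N$ nodes, for which $A=I$. The lower bound is proved in Appendix~\ref{app:lower}. Its main step shows that, however finely the frequency axis is divided into bands, a network with $M$ nodes responds appreciably to only $O(M)$ of them.

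\section{Other Network Constructions}

\subsection{Networks Adapted to the Basis}

When $\Psi$ is known, the eigenvalues can be placed where they are needed, as in the variable density sampling of \citet{KW}. The maximum of $\kappa$ is then replaced by its mean $\bar\Lambda=\pi^{-1}\int_0^\pi\kappa(t)\,dt$.

\begin{cor}\label{cor:adapt}
In construction (I), draw the angles with density $\kappa/(\pi\bar\Lambda)$ on $[0,\pi]$ and take $\|z_m\|_2^2=2\bar\Lambda/(M\kappa(t_m))$. Then RIP-$(K,\delta)$ holds in $\Psi$ with probability at least $1-\eta$ if
\[
M\ge C\delta^{-2}\bar\Lambda\,[\log(2K)\log(2N/K)+\log(2N/\eta)].
\]
\end{cor}

For example, the full Haar wavelet basis has $\mu^2=N$. A Haar function with support length $\ell$ satisfies $|\hat\psi(t)|^2\le\min\{\ell,C/(\ell t^2)\}\le C/t$ on $(0,\pi]$. Hence $\kappa(t)\le\min\{N,CK/t\}$ and $\bar\Lambda\le CK\log(2N/K)$.

\subsection{Limits of Adaptation}

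For other bases, adaptation gains nothing.

\begin{thm}\label{thm:tailored}
Let $2\le K\le N$, $\mu\ge C$, $0<\delta\le1/2$ and $N/(K\mu^2)\ge(\delta^{-1}\log N)^C$. There is a basis $\Psi$ with $\mu(\Psi)\le\mu$ such that every linear network satisfying RIP-$(K,\delta)$ in $\Psi$ has
\[
M\ge c\,\delta^{-2}K\mu^2\log(2K)\log\frac{2N}{K\mu^2}.
\]
\end{thm}

The proof is in Appendix~\ref{app:tailored}. The product of the two logarithms is at least $c\log(N/\mu^2)$. So if also $\mu^2\le N^{1-\epsilon}$ and $\eta\ge1/N$, this matches Theorem~\ref{thm:upper} up to a factor $C/\epsilon$.

\section{Discussion}

Among linear networks that must serve every basis of a given coherence, the optimal size is now known up to a constant. Both the coherence and the product of two logarithms are forced by linear time-invariant dynamics. Linear post-processing of the state does not avoid them, since the lower bounds use only the kernel of $A$.

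The lower bounds concern the worst basis of a given coherence, and a particular basis may need fewer nodes. For networks designed for one basis, we have not determined the optimal size when $\mu^2=N^{1-o(1)}$ or when $N/(K\mu^2)$ is below the threshold of Theorem~\ref{thm:tailored}. Theorem~\ref{thm:sharp} has neither restriction.

\section{Appendix}

\subsection{A Moment Bound on Sparse Vectors}\label{app:moment}

Let $\Sigma$ be the set of $K$-sparse vectors in the unit ball of $\R^N$, and let $\|B\|_K=\sup_{a\in\Sigma}|a^TBa|$. Write $\|X\|_{(K)}$ for the $\ell_2$ norm of the $K$ entries of $X$ of largest modulus. For real $X$ this equals $\sup_{a\in\Sigma}\ip Xa$. Fix $1\le L\le N$ and call $X$ \emph{admissible} if $\|X\|_{(K)}\le1$ and $\|X\|_2^2\le L$. Put
\[
D=2+\log L,\qquad \Theta=\log(2K)\log(2L)+\log(2N).
\]
Let $\xi_1,\dots,\xi_n$ be independent with density $e^{-|x|}/2$. This appendix proves the following.

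\begin{prop}\label{prop:moment}
If $X_1,\dots,X_n\in\R^N$ are admissible and $\|\sum_mX_mX_m^T\|_K\le R$, then
\[
\E\Big\|\sum_m\xi_mX_mX_m^T\Big\|_K\le C(\sqrt{R\Theta}+\Theta).
\]
\end{prop}

We use two standard facts. The contraction principle \citep[Theorem 4.12]{LT} gives $\E\sup_y|\sum\xi_mh(y_m)|\le2\lambda\,\E\sup_y|\sum\xi_my_m|$ when $h$ is $\lambda$-Lipschitz and $h(0)=0$. Also, if $G$ is $\sigma$-Lipschitz for $\ell_2$ and $\beta$-Lipschitz for $\ell_1$, then $G(\xi)\le\E G(\xi)+C(\sigma\sqrt u+\beta u)$ with probability at least $1-e^{-u}$ \citep{Tal91,BL}.

\begin{lemma}\label{lem:info}
Let $G_T$ be finitely many functions of $\xi$ with means $g_T$. Suppose $G_T$ is $\sigma_T$-Lipschitz for $\ell_2$ and $\beta$-Lipschitz for $\ell_1$. If the index $T$ is random and $I=I(\xi;T)$ is the mutual information, then
\[
\E G_T(\xi)\le\E g_T+C\sqrt{(1+I)\,\E\sigma_T^2}+C\beta(1+I).
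\]
\end{lemma}

\begin{proof}
For fixed $T$, concentration gives $G_T\le g_T+C(\sigma_T\sqrt{Y_T}+\beta Y_T)$ with $Y_T\ge0$ and $\E e^{Y_T}\le2$. For random $T$, the variational formula for relative entropy gives $\E Y_T\le I+\log2$. Now apply Cauchy--Schwarz.
\end{proof}

\begin{lemma}\label{lem:potential}
Let $\mathcal B=\{w:\|w\|_1\le\sqrt K\}$. There is a strictly convex $C^2$ function $\Phi\ge0$, with $\Phi(0)=0$ and $\Phi\le D$ on $\Sigma$, such that
\begin{equation}\label{eq:breg}
\Delta(v,w):=\Phi(v)-\Phi(w)-\ip{\nabla\Phi(w)}{v-w}\ge\tfrac14\ip X{v-w}^2
\end{equation}
for all $v,w\in\mathcal B$ and all real admissible $X$. Moreover, $\E\|\sum_{m\in T}\xi_mX_m\|_{(K)}\le C\sqrt{D|T|}$ for real admissible $X_m$ and every fixed set $T$.
\end{lemma}

\begin{proof}
Let $\Phi(w)=\sum_j\phi(w_j)$, where $\phi(0)=\phi'(0)=0$ and $\phi''(y)=1+(\sqrt K|y|+1/L)^{-1}$. Then
\[
\phi(y)\le y^2+K^{-1/2}|y|\log(1+L\sqrt K|y|)\le2y^2+K^{-1/2}|y|\log L,
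\]
so $\Phi\le D$ on $\Sigma$. For $w\in\mathcal B$, the numbers $c_j=\min\{1,\sqrt K|w_j|\}$ lie in $[0,1]$ and sum to at most $K$. Hence
\[
\sum_jX_j^2/\phi''(w_j)\le\sum_jc_jX_j^2+\|X\|_2^2/L\le2 .
\]
By Cauchy--Schwarz, $y^T\nabla^2\Phi(w)y\ge\ip Xy^2/2$ for all $y$. This gives \eqref{eq:breg}.

Next let $\Phi^*(y)=\max_{v\in\mathcal B}(\ip yv-\Phi(v))$, attained at $w$. By first-order optimality, $\ip yv-\Phi(v)\le\Phi^*(y)-\Delta(v,w)$ on $\mathcal B$. Thus \eqref{eq:breg} gives $\Phi^*(y+sX)\le\Phi^*(y)+s\ip Xw+s^2$. Adding one term at a time, we get $\E\Phi^*(s\sum_T\xi_mX_m)\le2s^2|T|$. Since $\Phi^*(y)\ge\|y\|_{(K)}-D$, the last claim follows with $s=\sqrt{D/|T|}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moment}]
Assume $R>0$, and let $a=a(\xi)\in\Sigma$ attain the norm.

\medskip\noindent\emph{Amplitude levels.}
Let $k_*$ be the least positive integer with $4^{k_*}\ge K$. For $1\le k\le k_*$ put $\lambda_k=2^{-k-1}$, so that $\lambda_k^2\ge1/(16K)$. Let $\chi$ be $0$ on $[0,1]$, $1$ on $[2,\infty)$, and linear in between. For $|y|\le1$ we have $y^2=h_*(y)+\sum_kh_k(y)$, where
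\[
h_k(y)=y^2[\chi(2^k|y|)-\chi(2^{k-1}|y|)],\qquad h_*(y)=y^2[1-\chi(2^{k_*}|y|)].
\]
The function $h_k$ is $C\lambda_k$-Lipschitz, is bounded by $C\lambda_k^2$, and vanishes for $|y|\le2\lambda_k$. The function $h_*$ is $CK^{-1/2}$-Lipschitz and is bounded by $\min\{y^2,4/K\}$.

For a fixed set $S$ of $K$ coordinates, consider the supremum of $|\sum_m\xi_mh_*(\ip{X_m}v)|$ over $v\in\Sigma$ supported in $S$. Since $\sum_mX_{mj}^2\le R$ for each $j$, contraction bounds its mean by $C\sqrt R$. Apply Lemma~\ref{lem:info} to a set $S$ containing the support of $a$, with $\sigma^2=4R/K$, $\beta=4/K$ and $I\le K\log N$. The contribution of $h_*$ is at most $C(\sqrt{R\log(2N)}+\log(2N))$.

For the other levels, round $a$ to a point $b\in\Sigma$ in a $\lambda_{k_*}$-net of the unit ball of $\R^S$. The nets can be chosen so that $b$ takes at most $e^{CK\log(2N)}$ values. If $h_k(\ip{X_m}a)\ne0$, then $|\ip{X_m}b|\ge\lambda_k$. We will locate such rows while revealing little about $\xi$.

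\medskip\noindent\emph{Two predictors.}
Let $\mathcal N_m=\{j:|X_{mj}|\ge1/(8K)\}$. Each $j$ lies in at most $64K^2R$ of these sets. Coordinates outside $\mathcal N_m$ contribute at most $1/(8\sqrt K)\le\lambda_k/2$ to $|\ip{X_m}b|$. Hence
\begin{equation}\label{eq:mass}
|\ip{X_m}b|\ge\lambda_k\quad\Longrightarrow\quad\sum_{j\in\mathcal N_m}b_j^2\ge\lambda_k^2/4 .
\end{equation}
Put $\theta=1/(128K)$ and $p=\min\{1,K^2\log(2N)/R\}$. We maintain a probability vector $u$ on the coordinates, initially uniform, and a vector $w\in\mathcal B$, initially $0$. The first screens the rows, in the manner of the Winnow algorithm \citep{Littlestone}. The second predicts their values.

We make passes $k=1,\dots,k_*$ and never reset $u$ or $w$. Each pass consists of $n$ visits to independent uniform rows. On visiting row $m$, let $q=u(\mathcal N_m)$, and call the row \emph{active} if $q\ge\theta^2$. The visit is a \emph{mistake}
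\begin{itemize}
\item of type 1 if the row is not active and $|\ip{X_m}b|\ge\lambda_k$;
\item of type 2 if the row is active and $|\ip{X_m}{b-w}|\ge\lambda_k/4$.
\end{itemize}
Each mistake is \emph{flagged} with probability $p$, using a fresh coin. At every visit we record $m$ and a symbol. The symbol is the sign $\varsigma\in\{\pm1\}$ of $\ip{X_m}{b-w}$ at a flag, and $0$ otherwise. Updates occur only at flags. For type 1, replace $u$ by $(1-\theta)u+\theta q^{-1}u1_{\mathcal N_m}$. For type 2, replace $w$ by the minimizer $w'$ of $\Delta(\cdot,w)$ on
\[
\{v\in\mathcal B:\varsigma\ip{X_m}{v-w}\ge\lambda_k/4\}.
\]
The record determines $u$ and $w$ at all times.

The potential $\sum_jb_j^2\log(1/u_j)$ is nonnegative and starts at no more than $\log N$. By \eqref{eq:mass} and $q<\theta^2$, a type 1 flag lowers it by at least
\[
\frac{\lambda_k^2}4\log\frac\theta q-2\theta\ge\frac{\lambda_k^2}8\log\frac1q-\frac{\lambda_k^2}4\ge\frac{\lambda_k^2}{16}\log\frac1q .
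\]
The potential $\Delta(b,w)$ is nonnegative and starts at no more than $D$. At a type 2 flag, $b$ lies in the convex set above. First-order optimality and \eqref{eq:breg} give $\Delta(b,w)-\Delta(b,w')\ge\Delta(w',w)\ge\lambda_k^2/64$. Summing over all passes,
\begin{equation}\label{eq:budget}
\sum_{\text{type 1 flags}}\lambda_k^2\log\frac1q\le16\log N,\qquad
\sum_{\text{type 2 flags}}\lambda_k^2\le64D .
\end{equation}
In particular,
\begin{equation}\label{eq:mistakes}
\E\sum_{\text{mistakes}}\lambda_k^2\le Cp^{-1}\log(2N)=C\max\{\log(2N),R/K^2\}.
\end{equation}

Let $T_k$ contain the rows that, at some visit of pass $k$, are flagged or are active with $|\ip{X_m}w|\ge\lambda_k/2$. Let $T_k'$ contain the other rows with a mistake in pass $k$. Both sets consist of rows visited in pass $k$, and their union contains every such row with $|\ip{X_m}b|\ge\lambda_k$. A row of $T_k$ with no mistake has $|\ip{X_m}b|\ge\lambda_k/4$. A geometric sum for each row, together with \eqref{eq:mistakes}, gives
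\begin{equation}\label{eq:size}
\sum_k\lambda_k^2\,\E|T_k|\le C(R+\log(2N)).
\end{equation}

\medskip\noindent\emph{Information in the record.}
Consider a reference law for the record that does not depend on $b$. Rows are uniform, and each of the symbols $\pm1$ has probability $\pi_0=pq/(4K^4)$, with $q$ computed from the past record. Undefined updates are skipped. Given $b$, the past and the current row, the relative entropy of the true symbol with respect to the reference symbol is at most
\[
4\pi_0+p\log(4K^4/q)\,1_{\text{mistake}} .
\]
Given the past, a uniform row has $\E q\le64K^2R/n$. The expected relative entropy accumulated in pass $k$ is therefore at most
\[
c_k=64\log(2N)+\E\sum_{\text{flags in pass }k}\log(4K^4/q).
\]
The summand is at most $3\log(1/q)$ for type 1 and at most $C\log(2K)$ for type 2. So \eqref{eq:budget} gives $\sum_k\lambda_k^2c_k\le C\Theta$. The record through pass $k$ determines $T_k$, and it depends on $\xi$ only through $b$. Hence $I(\xi;T_k)\le c_1+\dots+c_k$, and
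\begin{equation}\label{eq:info}
\sum_k\lambda_k^2\,(1+I(\xi;T_k))\le C\Theta .
\end{equation}

\medskip\noindent\emph{Summing the levels.}
Let $G_k(T)=\sup_{v\in\Sigma}|\sum_{m\in T}\xi_mh_k(\ip{X_m}v)|$. Given $\xi$, all rows are visited in pass $k$ with the same probability, which exceeds $1/2$. By Jensen's inequality,
\[
\E\Big|\sum_m\xi_mh_k(\ip{X_m}a)\Big|\le2\,\E G_k(T_k)+2\,\E G_k(T_k').
\]
For fixed $T$, contraction and Lemma~\ref{lem:potential} give $\E G_k(T)\le C\lambda_k\sqrt{D|T|}$. The Lipschitz constants are $\sigma_T=C\lambda_k^2\sqrt{|T|}$ and $\beta=C\lambda_k^2$. Let $\mathsf A$ and $\mathsf B$ denote the left sides of \eqref{eq:size} and \eqref{eq:info}. Lemma~\ref{lem:info} and Cauchy--Schwarz give
\[
\sum_k\E G_k(T_k)\le C\big(\sqrt{Dk_*\mathsf A}+\sqrt{\mathsf A\mathsf B}+\mathsf B\big)\le C(\sqrt{R\Theta}+\Theta).
\]
If $p=1$, all $T_k'$ are empty. Otherwise $R>K^2\log(2N)$, and we apply the first inequality above to the sets $T_k'$. For these, $\mathsf A\le CR/K^2$ by \eqref{eq:mistakes}, and $\mathsf B\le CK\log(2N)$ because $I(\xi;T_k')$ is at most the entropy of $b$. Since $K\log(2N)\le\sqrt{R\log(2N)}$, their contribution is at most $C\sqrt{R\Theta}$.
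\end{proof}

\subsection{Proof of the RIP}\label{app:upper}

A \emph{projection process} of rank $n$ is a tuple $(x_1,\dots,x_n)$ with density $|\det(\phi_j(x_i))|^2/n!$, where $\phi_1,\dots,\phi_n$ are orthonormal on some measure space. Let $\nu$ be the law of $x_1$. Attaching i.i.d.\ marks to the points gives another projection process. So does the randomly ordered union of independent projection processes on disjoint spaces. In particular, independent points form a projection process when each is placed in its own copy of the space.

We use the decomposition theorem of \citet{BM}; see also \citet[Theorem 6.8.3]{Tal21}. Let $\mathcal F$ be a finite class of mean zero functions in $L^2(\nu)$, let $y_i$ be i.i.d.\ with law $\nu$, and put $S=\E\max_{F\in\mathcal F}|\sum_{i\le n}F(y_i)|$. The theorem states that $\mathcal F\subset\mathcal F_1+\mathcal F_2$, where $0\in\mathcal F_1$ and
\[
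\sqrt n\,\gamma_2(\mathcal F_1,L^2)+\gamma_1(\mathcal F_1,L^\infty)\le CS,\qquad
S':=\E\sup_{F\in\mathcal F_2}\sum_{i\le n}|F(y_i)|\le CS.
\]
Here $\gamma_1,\gamma_2$ are the generic chaining functionals.

\begin{lemma}\label{lem:compare}
For a projection process, $\E\max_{F\in\mathcal F}|\sum_iF(x_i)|\le CS$.
\end{lemma}

\begin{proof}
For $g\ge0$, Andr\'eief's identity and the AM--GM inequality give
\[
\E\prod_ig(x_i)=\det\Big(\int g\phi_j\bar\phi_l\Big)\le\Big(\int g\,d\nu\Big)^n .
\]
So Bernstein's inequality holds for $\sum_i(F(x_i)-\int F\,d\nu)$ just as for independent points. Generic chaining \citep[Section 4.5]{Tal21} bounds its expected absolute supremum over $\mathcal F_1$ by $CS$.

On $\mathcal F_2$ we have $n|\int F\,d\nu|\le S'$, so it remains to bound $\sum_i|F(x_i)|$. Given $x_1,\dots,x_j$, the next point has density $\|P\phi(x)\|_2^2/(n-j)$, where $\phi=(\phi_1,\dots,\phi_n)$ and $P$ is an orthogonal projection \citep{HKPV}. For $j\le n/2$, its density with respect to $\nu$ is thus at most $2$. Rejection sampling realizes the first $\lceil n/2\rceil$ points as a subsequence of $y_1,\dots,y_\tau$, where $\tau$ is a stopping time with $\E\tau\le2n$. Splitting the $y_i$ into blocks of length $n$ gives
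\[
\E\sup_{F\in\mathcal F_2}\sum_{i\le\tau}|F(y_i)|\le\sum_{l\ge0}\Prob(\tau>l\,n)\,S'\le3S'.
\]
By exchangeability, the remaining points obey the same bound.
\end{proof}

\begin{prop}\label{prop:tail}
Let $(x_i)$ be a projection process and let $X(x)\in\mathbb C^N$ be admissible for all $x$. Let the weights $e_i$ be all $1$, or i.i.d.\ standard exponential and independent of $(x_i)$. Put $G=\sum_ie_i\operatorname{Re}(X(x_i)X(x_i)^*)$ and $\Theta_\eta=\Theta+\log\eta^{-1}$. If $\|\E G\|_K\le R$, then with probability at least $1-\eta$,
\[
\|G-\E G\|_K\le C(\sqrt{R\Theta_\eta}+\Theta_\eta).
\]
\end{prop}

\begin{proof}
We first bound $Z=\E\|G-\E G\|_K$. By Lemma~\ref{lem:compare}, applied to the marked points and finite subsets of $\Sigma$, we may assume that the points are i.i.d. Symmetrization gives $Z\le2\E\|\sum_i\xi_i\operatorname{Re}(X(x_i)X(x_i)^*)\|_K$. For constant weights this also uses Jensen's inequality and $\E|\xi_i|=1$. Condition on the points and apply Proposition~\ref{prop:moment} to the real and imaginary parts of $X$ separately. In place of $R$ we use $\|\E[G\mid(x_i)]\|_K$, whose mean is at most $R+Z$. Hence $Z\le C\sqrt{(R+Z)\Theta}+C\Theta$, and so $Z\le C(\sqrt{R\Theta}+\Theta)$.

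Now take $r=\lceil1/\eta\rceil$ independent copies of the process, and place their vectors in disjoint coordinate blocks of $\mathbb C^{rN}$. The parameters $K,L,R$ are unchanged. The bound just proved gives
\[
\E\max_{l\le r}\|G_l-\E G\|_K\le B:=C(\sqrt{R\Theta_\eta}+\Theta_\eta).
\]
By Markov's inequality and independence, $\Prob(\|G-\E G\|_K\le2B)\ge2^{-1/r}\ge1-\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The vectors $X(t)=\Lambda^{-1/2}(\hat\psi_j(t))_j$ are admissible with $L=N/\Lambda$. In construction (I), $\|z_m\|_2^2=2e_m/M$ with weights as above. By \eqref{eq:spectral}, $(A\Psi)^TA\Psi=(2\Lambda/M)G$, and this has mean $I$. Proposition~\ref{prop:tail} with $R=M/\Lambda$ bounds the RIP conditioning by
\begin{equation}\label{eq:final}
C\big(\sqrt{\Lambda\Theta_\eta/M}+\Lambda\Theta_\eta/M\big),
\end{equation}
which is at most $\delta$.

In construction (II), invariance under conjugation lets us replace $z$ by $g/\|g\|_2$, where $g\sim\mathcal N(0,I/M)$ is independent of $W$. With probability at least $1-\eta/3$ we have $|\|g\|_2^2-1|\le\delta/4$. So it suffices to prove RIP-$(K,\delta/4)$ for $z=g$ with probability $1-2\eta/3$.

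Condition on $\det W$. Almost surely at most two eigenvalues equal $\pm1$. With probability $1-\eta/3$, they contribute at most $C\Lambda\log(3/\eta)/M$ to \eqref{eq:spectral} for all $s\in\Psi\Sigma$. By Weyl's formula \citep[Chapter 3]{Meckes}, the other $n$ angles form a projection process on $([0,\pi],dt/\pi)$, where $M/2-1\le n\le M/2$. It is spanned by one of the families $\cos((j-1)t)$, $\sin(jt)$, $\cos((j-\frac12)t)$, $\sin((j-\frac12)t)$, with $1\le j\le n$. In each case a geometric sum shows that the intensity $\rho$ satisfies $|\rho(t)-n|\le\min\{n,1/\sin t\}$. Hence $\int_0^\pi|\rho-M/2|\le C\log M$, and
\[
\|(2\Lambda/M)\E G-I\|_K\le\frac{C\Lambda\log M}{M}\le\frac{C\Lambda\log N}M+C\sqrt{\frac\Lambda M}.
\]
Thus $\|\E G\|_K\le M/\Lambda$, and with probability $1-\eta/3$ the fluctuation of $(2\Lambda/M)G$ is bounded by \eqref{eq:final}. The three errors total at most $\delta/4$ when the constant in the theorem is large enough.
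\end{proof}

Corollary~\ref{cor:adapt} follows from Proposition~\ref{prop:tail} in the same way, with $X(t)=\kappa(t)^{-1/2}(\hat\psi_j(t))_j$, $L=N/K$ and $\E G=(M/2\bar\Lambda)I$.

\subsection{Proof of the Lower Bound}\label{app:lower}

We first construct inputs that occupy separate frequency bands, which we call \emph{cells}.

\begin{lemma}\label{lem:cells}
There is a constant $C_0$ with the following property. For every integer $J\ge1$ there is an integer $Q\le CJ^2$ such that, for every power of two $n\ge8$, some orthonormal basis of $\R^{Qn}$ contains vectors $\varphi_1,\dots,\varphi_n$ satisfying:
\begin{itemize}
\item[(a)] $\sum_y|\hat\varphi_y(t)|\le C_0\sqrt n$ for all $t$, and every other basis vector has $|\hat\psi(t)|\le C_0$.
\item[(b)] For every $W\in\R^{M\times M}$ there is a set $T$ of at most $256M$ cells such that, for all $z$, the matrix $A=[z\mid\cdots\mid W^{Qn-1}z]$ obeys
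$\sum_{y\notin T}\|A\varphi_y\|_2^2\le C4^{-J}\|A\|_F^2$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{The window.} Fix a real even $f_0$ with $\int f_0^2=1$ whose Fourier transform is a Gevrey bump function supported in $[-\pi,\pi]$, so that $f_0,f_0',f_0''$ are $O(e^{-c\sqrt{|x|}})$. Poisson summation gives $\sum_lf_0(x+l)^2=1$. Multiply $f_0$ by a smooth cutoff that is supported in $(-Q_1,Q_1)$ and equals $1$ on $[-Q_1/2,Q_1/2]$. Then divide by the square root of the periodization of its square. The resulting $f$ has $\sum_lf(x+l)^2=1$, and both $f-f_0$ and its second derivative have $L^1$ norm $O(e^{-c\sqrt{Q_1}})$. For a large integer multiple $Q_1$ of $J^2$ we thus have $|\hat f(\omega)-\hat f_0(\omega)|\le6^{-J}/(1+\omega^2)$. Set $Q=3Q_1$.

\emph{The basis.} For $y\in\mathbb Z_n$ let $t_y=2\pi y/n$, let $I_y$ be the arc $|t-t_y|\le\pi/n$, and put
\[
u_y(j)=n^{-1/2}f(j/n-Q_1)\,e^{-ijt_y}.
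\]
These vectors are supported in $0\le j<2Q_1n$. They are orthonormal because $u_0(j)^2$ sums to $1/n$ on each residue class modulo $n$. Poisson summation gives $|\hat u_y(t)|\le\sqrt n\sum_l|\hat f(n(t-t_y)+2\pi nl)|$, whence
\begin{equation}\label{eq:bumps}
\sum_y|\hat u_y(t)|\le C\sqrt n,\qquad\sum_{y:\,t\notin I_y}|\hat u_y(t)|\le C6^{-J}\sqrt n .
\end{equation}
The cells are $u_0$, $u_{n/2}$, and $\sqrt2\operatorname{Re}u_y$, $\sqrt2\operatorname{Im}u_y$ for $0<y<n/2$.

Their span also has the orthonormal basis $v_r=\sqrt n\,u_01_{\{j\equiv r\}}=n^{-1/2}\sum_ye^{irt_y}u_y$, and $|\hat v_r|\le C$ by \eqref{eq:bumps}. Choose $j_r\equiv r$ with $2Q_1n\le j_r<Qn$, and write $\mathbf e_j$ for the canonical vectors. The reflection exchanging $v_r$ and $\mathbf e_{j_r}$ sends each other $\mathbf e_j$ with $j\equiv r$ to $\mathbf e_j-v_r(j)(v_r-\mathbf e_{j_r})$. These images complete the basis and have bounded transforms. This proves (a).

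\emph{The response.} Let $P$ be the characteristic polynomial of $W$ and let $h=n/8$. On polynomials of degree less than $h$, let $\Pi$ be the orthogonal projection whose kernel is the multiples of $P$. Its rank is at most $M$. The polynomials $d_y(x)=h^{-1}\sum_{j<h}(xe^{-it_y})^j$ satisfy $\sum_yd_yd_y^*=nh^{-2}I$. With supremum norms taken on the unit circle,
\[
\sum_y\|\Pi d_y\|_\infty^2\le h\sum_y\|\Pi d_y\|_2^2\le8M .
\]
Call $y$ good if $\|\Pi d_y\|_\infty\le1/4$. At most $128M$ indices are not good. Let $T$ consist of the cells formed from $u_y$ for which $y$ or $-y$ is not good.

For good $y$, the polynomial $q_y=d_y-\Pi d_y$ is a multiple of $P$. It satisfies $|1-q_y|\le3$ on the circle. On $I_y$ it satisfies $|1-q_y|\le1/2$, since $|1-d_y|\le\pi/16$ there. The polynomial $r_y=u_y(1-q_y)^J$ has degree less than $Qn$ and is congruent to $u_y$ modulo $P$. By Cayley--Hamilton, $Au_y=Ar_y$.

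We have $|\hat r_y(t)|\le\omega(t-t_y)$, where $\omega=|\hat u_0|(2^{-J}1_{I_0}+3^J1_{I_0^c})$. By \eqref{eq:bumps}, $\sum_y\omega(t-t_y)\le C2^{-J}\sqrt n$, and integrating gives $\int\omega\le C2^{-J}/\sqrt n$. By Schur's test, the matrix with columns $r_y$ has operator norm at most $C2^{-J}$. Therefore $\sum_{y\text{ good}}\|Au_y\|_2^2\le C4^{-J}\|A\|_F^2$, which implies (b).
\end{proof}

We now mix the cells. Suppose $n=g2^{k+d}$ and $2^k\le K$. Label the cells bijectively by pairs $(l,x)\in\{1,\dots,g\}\times\F_2^{k+d}$. In the basis of Lemma~\ref{lem:cells}, replace the cells by
\[
\psi_{l,\alpha}=2^{-(k+d)/2}\sum_x(-1)^{\alpha\cdot x}\varphi_{(l,x)},\qquad\alpha\in\F_2^{k+d}.
\]
This \emph{mixed basis} has coherence at most $C_0\sqrt g$. A \emph{flat} is a $d$-dimensional affine subspace of one of the $g$ copies of $\F_2^{k+d}$. Give cell $y$ the weight $w(y)=2^{-d}\|A\varphi_y\|_2^2$, and put $\Lambda'=g2^k$.

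For a flat $F$, the unit vectors $2^{-d/2}\sum_{(l,x)\in F}(-1)^{\alpha\cdot x}\varphi_{(l,x)}$ are $2^k$-sparse in the mixed basis. Their squared norms under $A$, averaged over $\alpha$, equal $w(F)$. The RIP also gives $\|A\|_F^2\le2Qn$. So RIP-$(K,\delta)$ in a mixed basis implies
\begin{equation}\label{eq:flats}
|w(F)-1|\le\delta\ \text{ for every flat }F,\qquad
\sum_yw(y)\le2\Lambda',\qquad w(T^c)\le CJ^24^{-J}\Lambda'.
\end{equation}

We need two facts about sums $S_i=\sum_x\varepsilon_xb_{ix}$ with independent random signs. The first is Sudakov minoration: if $p\ge1$ and at least $e^p$ such sums satisfy $\|S_i-S_j\|_{L^p}\ge u$ for all $i\ne j$, then $\E\max_i|S_i|\ge cu$. It is due to Talagrand; see \citet{LTk} for this form. The second is that $Y=\max_i|S_i|$ obeys the Kahane--Borell inequality $\|Y\|_{L^{2p}}\le\sqrt3\|Y\|_{L^p}$ for $p\ge2$ \citep[Chapter 3]{dlPG}. By the Paley--Zygmund inequality, this gives
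\begin{equation}\label{eq:PZ}
\Prob(Y\ge\tfrac12\|Y\|_{L^p})\ge\tfrac12\,3^{-p}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\epsilon=10^{-3}$, and fix a constant $J$ so that \eqref{eq:flats} gives $w(T^c)\le\epsilon\Lambda'$. Bounded $N$ is trivial, so let $n\ge8$ be the largest power of two with $Qn\le N$. Extend each mixed basis to $\R^N$ by canonical vectors. Choose $k\ge1$ and a power of two $g$ to maximize $\Lambda'=g2^k$ subject to
\[
2^k\le K,\qquad g\le\mu^2/C_0^2,\qquad\Lambda'\le n/2 .
\]
Let $2^d=n/\Lambda'$, $m=256M$ and $H=\log(g2^{k(d+1)}/2)\ge\log(n/2)$. We will show that
\begin{equation}\label{eq:goal}
m\ge c\min\{n,\ \delta^{-2}\Lambda'(H+\log\eta^{-1})\}.
\end{equation}
This suffices. If $d=1$, the right side is at least $cN$. If $d\ge2$, maximality gives $2^k>K/2$ and $g>\mu^2/(2C_0^2)$. Then $\Lambda'$ is comparable to $\Lambda$, and $H\ge c[\log(2K)\log(2N/\Lambda)+\log(2N)]$.

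Assume $m\le\epsilon n$, and label the cells uniformly at random. By averaging, some fixed network has the RIP for a fraction at least $1-\eta$ of the labelings. Its weights $w$ and set $T$ do not depend on the labeling, so the last two bounds in \eqref{eq:flats} hold.

Pair the cells whose labels differ only in the last bit. The pairs are indexed by the points $x$ of $g$ copies of $\F_2^{k+d-1}$. Given the two cells in each pair, their orders are independent signs $\varepsilon_x$. Let $b_x$ be the absolute difference of their weights. Let $U$ be a $d$-dimensional affine subspace of one of these copies, and let $\phi:U\to\F_2$ be affine. The graphs of $\phi$ and $\phi+1$ are flats whose weights differ by
\[
S_{U,\phi}=\sum_{x\in U}(-1)^{\phi(x)}\varepsilon_xb_x .
\]
So the RIP implies $Y:=\max_{U,\phi}|S_{U,\phi}|\le2\delta$. There are at least $g2^{(k-1)(d+1)}$ choices of $U$, and $2^{d+1}$ choices of $\phi$ for each.

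Call a pair \emph{useful} if exactly one of its cells is in $T$. Call the weight of a cell \emph{lost} unless the cell lies in $T$ and in a useful pair. The expected lost weight is at most $\epsilon\Lambda'+2\Lambda'm/n\le3\epsilon\Lambda'$. Hence, with probability at least $3/4-\eta\ge1/2$, the pairing has lost weight at most $12\epsilon\Lambda'$ and gives the RIP for some choice of signs. Fix such a pairing.

A uniform $U$ covers each cell with probability $2/\Lambda'$. By Markov's inequality, at least half of the $U$ carry lost weight at most $96\epsilon<1/8$ and contain at most $8m/\Lambda'$ useful pairs. These $U$ give at least $e^H$ indices $(U,\phi)$.

Take two distinct such indices $(U,\phi)$ and $(U',\phi')$. There is an affine hyperplane $U''$ of $U$ on which the coefficients of the two sums differ by at least $b_x$. Indeed, if $U\ne U'$, take $U''$ disjoint from $U'$; otherwise take one on which $\phi\ne\phi'$. The cells over $U''$ form a flat whatever the signs, so their weight is at least $1/2$. Thus the useful pairs in $U''$ have $\sum b_x\ge1/2-2/8=1/4$. Let $s\le8m/\Lambda'$ be their number. Shrinking coefficients and averaging them over permutations cannot increase an $L^p$ norm, so for $p\ge1$,
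\[
\|S_{U,\phi}-S_{U',\phi'}\|_{L^p}\ge\frac1{4s}\Big\|\sum_{i\le s}\varepsilon_i\Big\|_{L^p}\ge c\min\{1,\sqrt{p\Lambda'/m}\}.
\]
Using this directly, and also at $p=H$ in Sudakov minoration, we obtain
\[
\|Y\|_{L^p}\ge c\min\{1,\sqrt{(H+p)\Lambda'/m}\}.
\]
Take $p=\log_3(1/(8\eta))\ge2$. By \eqref{eq:PZ}, $Y$ is at least half of this lower bound for a fraction at least $2\eta$ of all labelings. One of these labelings gives the RIP, and so has $Y\le2\delta$. Since $\delta\le c$, this proves \eqref{eq:goal}.
\end{proof}

\subsection{Lower Bound for Adapted Networks}\label{app:tailored}

Call $U\subset\F_2^{k+d}$ \emph{$\delta$-balanced} if it supports weights $w\ge0$ with $|w(F)-1|\le\delta$ for every $d$-dimensional affine subspace $F$. Supersets of balanced sets are balanced. As in random constructions for $\epsilon$-nets \citep{KPW}, we defeat all small sets at once by a union bound.

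\begin{lemma}\label{lem:perms}
Let $k\ge1$, $0<\delta\le3/4$ and $2^d\ge(2k/\delta)^C$. There are $2^{5d}$ permutations of $\F_2^{k+d}$ such that any set whose images are all $\delta$-balanced has size at least $c\delta^{-2}2^kkd$.
\end{lemma}

\begin{proof}
Put $B=2^k$, $n_0=2^{k+d}$ and $m=\lfloor c_1\delta^{-2}Bkd\rfloor$, with $c_1=(\log2)/720$. Let $x_1,\dots,x_m$ be independent uniform points. We first bound the probability that they form a balanced set. Let $\gamma=\min\{1,6\delta\}$ and
\[
\rho_F=\prod_{j\le m}\frac{1-\gamma1_F(x_j)}{1-\gamma/B},\qquad
\beta=\frac{1-\gamma}{1-\gamma/B}.
\]
Either $\beta=0$ or $\beta\le1-3\delta$, so $1-\delta-\beta(1+\delta)\ge\delta/3$. Let $Z$ be the average of $\rho_F$ over all $F$, and let $Z(y)$ be its average over $F\ni y$. Both have mean $1$.

\emph{Variances.} If the direction spaces of $F$ and $F'$ meet in dimension $d-i$, then
\[
\E\rho_F\rho_{F'}=\Big(1+\frac{\gamma^2(|F\cap F'|/n_0-B^{-2})}{(1-\gamma/B)^2}\Big)^m\le2^{\alpha_i},\qquad\alpha_i=kd2^{-i}/5 .
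\]
For $i=k$ the expectation is at most $1$. Two independent uniform direction spaces give the value $i$ with probability
\[
2^{i^2}\binom di_{\!2}\binom ki_{\!2}\Big/\binom{k+d}{d}_{\!2}\le16\cdot2^{-(d-i)(k-i)},
\]
where the binomial coefficients are Gaussian. For $i<\min\{k,d\}$ we have $(d-i)(k-i)\ge kd/(i+1)^2\ge2\alpha_i$. Such an $i$ therefore contributes at most $16\alpha_i2^{-(d-i)/2}$ to the variance. The case $i=d<k$ contributes at most $2^{\alpha_d}-1\le\alpha_d$. Summing, $Z$ and each $Z(y)$ have variance at most $v=Ckd2^{-d/2}\le1$. Given $x_j$, the variable $Z(x_j)$ is $\beta$ times the same average formed from the other points. So $\E(Z(x_j)-\beta)^2\le v$. By Markov's inequality, the event $\mathcal G$ that
\[
(Z-1)^2\le6v,\qquad\sum_j(Z(x_j)-\beta)^2\le6mv,\qquad\sum_yZ(y)^2\le12n_0
\]
has probability at least $1/2$.

\emph{Distance from balance.} Suppose that $\mathcal G$ holds and that $\{x_j\}\cup V$ is balanced by $w$. Then $w\le2$, $\sum_yw(y)\le(1+\delta)B$ and $\|w\|_2^2\le4B$. Averaging $\rho_Fw(F)$ over $F$ and using Cauchy--Schwarz gives
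\[
(1-\delta)Z\le\frac1B\sum_yw(y)Z(y)\le\beta(1+\delta)+2\sqrt{6mv/B}+\frac2B\sqrt{12n_0|V|}.
\]
The hypothesis on $d$ ensures $\sqrt{6v}+2\sqrt{6mv/B}\le\delta/6$. Hence $|V|\ge r:=c\delta^2B2^{-d}$.

So the set $\mathcal E$ of balanced samples is disjoint from $\mathcal G$ and at Hamming distance at least $r$ from it. In particular $\Prob(\mathcal E)\le1/2$. Concentration for product measures \citep{Marton} states that
\[
r\le\sqrt{\tfrac m2\log(1/\Prob(\mathcal E))}+\sqrt{\tfrac m2\log(1/\Prob(\mathcal G))}.
\]
Thus $\Prob(\mathcal E)\le\min\{1/2,e^{-a}\}$, where $a=r^2/(2m)\ge B8^{-d}$ by the hypothesis on $d$.

\emph{Permutations.} The sample has at least $m/2$ distinct points with probability at least $1-m/n_0\ge3/4$. By symmetry and monotonicity, a uniform permutation sends a fixed set of size at most $m/2$ to a balanced set with probability at most $\frac43\min\{1/2,e^{-a}\}\le e^{-a/2}$. For $2^{5d}$ independent permutations, all images are balanced with probability at most $e^{-n_02^d/2}<2^{-n_0}$. A union bound over sets completes the proof.
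\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tailored}]
Let $2^k$ and $g$ be the largest powers of two not exceeding $K$ and $\mu^2/C_0^2$. Put $d=\lfloor\frac17\log_2(N/(K\mu^2))\rfloor$ and $n=g2^{k+d}$. Take $J=\lceil C\log N\rceil$, so that \eqref{eq:flats} gives $w(T^c)\le1/N\le\delta/2$. By the hypothesis, $2^{5d}Qn\le N$, and Lemma~\ref{lem:perms} applies with $3\delta/2$ in place of $\delta$. Let $\sigma_i$, $0\le i<2^{5d}$, be its permutations.

Fix one labeling of the cells. On the $i$th time block of length $Qn$, use the mixed basis in which each label $(l,x)$ is changed to $(l,\sigma_i(x))$. Use canonical vectors on the leftover coordinates. The resulting basis has $\mu(\Psi)\le\mu$.

Suppose a network satisfies RIP-$(K,\delta)$ in $\Psi$. On block $i$ it acts as the network $(W,W^{iQn}z)$, so the set $T$ of Lemma~\ref{lem:cells} is the same for all blocks. For some $l$, the set $U=\{x:(l,x)\in T\}$ has at most $256M/g$ elements. Apply \eqref{eq:flats} on block $i$ and discard the weight outside $T$. This shows that every $\sigma_i(U)$ is $(3\delta/2)$-balanced. Lemma~\ref{lem:perms} then gives $M\ge c\delta^{-2}g2^kkd$, as required.
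\end{proof}

\end{document}
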